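\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{--}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}

\title{The Davenport--Swinnerton-Dyer exponent\\ of mixed signature lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inhomogeneous minimum of a lattice in $\R^r\oplus\C^s$ with homogeneous minimum $1$ is bounded by a constant times a power of its determinant. The problem of finding the best exponent goes back to Davenport and Swinnerton-Dyer, and was raised again by Bayer-Fluckiger, Borello and Jossen. We lower the known exponent for all $r\geq1$ and $s\geq 2$. The new exponent is close to $2/(1+\sqrt{r/n})$, where $n=r+2s$, and we prove that it is the best possible whenever $s\leq 8r$. In particular, the problem is solved in all dimensions up to $18$.
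\end{abstract}

\section{Introduction}

Let $K$ be a number field with $r$ real and $s$ complex places, degree $n=r+2s$ and absolute discriminant $d_K$. The quality of division with remainder in its ring of integers $\OO_K$ is measured by the \emph{Euclidean minimum}
$$M(K):=\sup_{x\in K}\ \inf_{c\in\OO_K}|N_{K/\Q}(x-c)|.$$
For totally real fields, $M(K)$ is at most a constant times $\sqrt{d_K}$, and Minkowski's conjecture concerns the value of the constant. In the presence of complex places, the exponent of $d_K$ is itself in question.

The classical bounds come from a statement about lattices $\Lambda$ in $\R^r\oplus\C^s$. Denote by $m(\Lambda)$ and $M(\Lambda)$ the homogeneous and the inhomogeneous minimum, whose definitions are recalled in \ref{par:def}. One looks for the smallest $\alpha$ such that
\begin{equation}\label{eq:problem}
M(\Lambda)\leq C\cdot\det(\Lambda)^\alpha\qquad\text{whenever}\qquad m(\Lambda)=1,
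\end{equation}
with $C$ independent of $\Lambda$. Davenport \cite{Dav52} obtained $\alpha=n/(r+s)$, and Davenport and Swinnerton-Dyer \cite{DSD} improved this in 1955. Bayer-Fluckiger, Borello and Jossen \cite[Question 2.9]{BBJ} ask what the infimum of the admissible exponents is, and whether it is attained. We answer both questions for all signatures in which the real places are not too scarce. Here is a simplified version of our main result, Theorem \ref{thm:main}.

\begin{thm*}
Let $r\geq0$, $s\geq1$ and $n=r+2s$. Let $w$ be the integer of parity opposite to $n$ with $\sqrt{rn}-1<w\leq\sqrt{rn}+1$. Then \eqref{eq:problem} holds for all lattices of signature $(r,s)$ with
$$\alpha=\frac{4nw}{w^2+2nw+rn-1}$$
and a constant $C$ depending only on $n$. If $s\leq 8r$ or $r=0$, then \eqref{eq:problem} fails for every smaller exponent.
\end{thm*}

It follows that $M(K)\leq C\cdot d_K^{\alpha/2}$. The theorem also shows that the exponent of Davenport and Swinnerton-Dyer is optimal for $s=1$, and that it is never optimal for $r\geq1$ and $s\geq2$. For $s>8r>0$ our upper and lower bounds do not meet in general, see Remark \ref{rem:gap}.

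Earlier work is reviewed in \S\ref{sec:history}. The upper bound is prepared in \S\ref{sec:minima} and \S\ref{sec:chains}, where we follow the short vectors of a lattice along a chain of boxes. The lattices which show its optimality are constructed in \S\ref{sec:examples}.

\medskip\noindent{\bf Convention:} We assume $s\geq1$ from \S\ref{sec:minima} on. Unless indicated otherwise, the constants implied by $O$, $\ll$ and $\asymp$ depend only on $n$.

\section{Exponents for inhomogeneous minima}\label{sec:history}

In this section we fix the notation, describe what is known about \eqref{eq:problem}, and compare it with the new exponent.

\begin{para}\label{par:def}
Put $V:=\R^r\oplus\C^s$. We call the indices $p=1,\ldots,r$ the \emph{real places} and the indices $p=r+1,\ldots,r+s$ the \emph{complex places}, and set $n_p=1$ and $n_p=2$ respectively. For $v,v'\in V$ we write
$$\langle v,v'\rangle:=\sum_p{\rm Re}(v_p\overline{v_p'}),\qquad N(v):=\prod_p|v_p|^{n_p}.$$
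A \emph{lattice of signature $(r,s)$} is a lattice $\Lambda$ of full rank in $V$. Its covolume $\det(\Lambda)$ and its dual $\Lambda^*$ refer to the scalar product above, and
$$m(\Lambda):=\inf_{\lambda\in\Lambda\setminus\{0\}}N(\lambda),\qquad M(\Lambda):=\sup_{v\in V}\inf_{\lambda\in\Lambda}N(v-\lambda).$$
Taking $v\in\frac12\Lambda\setminus\Lambda$ shows that $M(\Lambda)\geq2^{-n}m(\Lambda)$. The lattice $\OO_K$ has homogeneous minimum $1$, determinant $2^{-s}\sqrt{d_K}$, and inhomogeneous minimum at least $M(K)$.
\end{para}

\begin{para}\label{par:A}
As in \cite{BBJ}, let $A_{r,s}$ be the set of exponents $\alpha$ for which \eqref{eq:problem} holds with some constant, and let $\alpha_{r,s}$ be its infimum. Minkowski's convex body theorem gives $m(\Lambda)\ll\det(\Lambda)$, so every number larger than an element of $A_{r,s}$ lies in $A_{r,s}$. By scaling, $\alpha\in A_{r,s}$ if and only if there is a constant $C$ with
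\begin{equation}\label{eq:homog}
m(\Lambda)^{\alpha-1}\cdot M(\Lambda)\leq C\cdot\det(\Lambda)^\alpha
\end{equation}
for all $\Lambda$ with $m(\Lambda)>0$.
\end{para}

\begin{para}
For $s=0$ the exponent $1$ is admissible by Chebotarev's theorem, and examples of Cassels \cite{Cas52} show that it cannot be lowered when $n\geq2$. In mixed signature, the work of Clarke \cite{Cla} and Davenport \cite{Dav52,Dav53} was followed by the estimate
\begin{equation}\label{eq:DSD}
\alpha_{r,s}\leq\max\Big(\frac{n-1}{r+s},\ \frac{r+s}{r+s/2}\Big)
\end{equation}
of Davenport and Swinnerton-Dyer \cite{DSD}. Equality is known for $r=0$, and for $r=s=1$ by Swinnerton-Dyer's work on cubic fields \cite{SD}. They suggested that equality might hold for $s=1$ and fail in the other mixed signatures. We refer to \cite[2.8, 2.9]{BBJ} for this account. To our knowledge, \eqref{eq:DSD} has not been improved since.

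More recent work deals with the constant. Bayer-Fluckiger \cite{Bay} proved $M(K)\leq2^{-n}d_K$. An explicit constant for Davenport's exponent was obtained in \cite{BBJ} by McMullen's topological method \cite{McM}, and was lowered by Dubickas, Sha and Shparlinski \cite{DSS}. Our constants are effective, but we make no attempt to keep them small.
\end{para}

\begin{para}\label{par:w}
Let $s\geq1$. For $j\geq1$ put
$$f(j):=\frac{4nj}{j^2+2nj+rn-1},$$
and let $w$ be as in the introduction. Since $r\leq\sqrt{rn}<n$, the parity of $w$ forces $r+1\leq w\leq n-1$.

If $r=0$, then $w=1$ and $f(w)=2$. If $s=1$, then $w=n-1$ and $f(w)=(2n-2)/(2n-3)$, which is the right hand side of \eqref{eq:DSD}. If $r\geq1$ and $s\geq2$, then
$$f(w)\leq\frac{2n}{n+\sqrt{rn-1}}<\frac{r+s}{r+s/2}.$$
The first inequality is that between arithmetic and geometric means, and the second is equivalent to $rn<s^2(rn-1)$. So in these signatures $f(w)$ is strictly smaller than the bound \eqref{eq:DSD}.
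\end{para}

\section{Results on boxes and successive minima}\label{sec:minima}

We collect here some estimates for the number of lattice points in a box, and construct boxes with at most $s$ small successive minima.

\begin{lem}\label{lem:classical}
Let $B\subseteq V$ be a symmetric convex body, let $\mu_1\leq\cdots\leq\mu_n$ be the successive minima of a lattice $\Lambda$ with respect to $B$, and let $\mu_i^*$ be those of $\Lambda^*$ with respect to the polar body. Then
$$\mu_1\cdots\mu_n\asymp\frac{\det(\Lambda)}{{\rm vol}(B)},\qquad\mu_i\,\mu^*_{n+1-i}\asymp1,\qquad\#(\Lambda\cap B)\asymp\prod_{i=1}^n\max(1,\mu_i^{-1}).$$
\end{lem}

\begin{proof}
The first two statements are the theorems of Minkowski and Mahler, see \cite[Chapter VIII]{Cas59}. For the upper bound in the third, see \cite{Henk}. The lower bound is obtained by taking integral combinations of vectors which realise the minima.
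\end{proof}

\begin{para}\label{par:setup}
Until the end of \S\ref{sec:chains} we fix a lattice $\Lambda$ with $m(\Lambda)>0$, scaled so that $M(\Lambda)=1$, and we put
$$\delta:=-\log\det(\Lambda),\qquad\kappa:=-\log m(\Lambda).$$
To a vector $x\in\R^{r+s}$ we attach the box and the degree
$$B(x):=\{v\in V\ :\ |v_p|\leq e^{x_p}\text{ for all }p\},\qquad\deg x:=\sum_pn_px_p.$$
Vectors are ordered coordinatewise, $x\wedge y$ is the coordinatewise minimum, and $\be_p$ is the $p$-th standard basis vector. For a real number $u$, the vector $x+u$ is obtained by adding $u$ to every coordinate. Borrowing the notation of Arakelov theory \cite{GS,vdGS}, we set
$$h^0(x):=\log\#(\Lambda\cap B(x)),\qquad h^1(x):=\log\#(\Lambda^*\cap B(-x)).$$
By the definition of $\kappa$,
\begin{equation}\label{eq:kappa}
h^0(x)>0\quad\Longrightarrow\quad\deg x\geq-\kappa.
\end{equation}
\end{para}

\begin{lem}\label{lem:h}
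Let $y\leq x$, $z\leq x$ and $b\geq0$. Then:
\begin{enumerate}
\item[\rm(a)] $h^0(x)-h^1(x)=\deg x+\delta+O(1)$;
\item[\rm(b)] $h^0(x)-h^0(y)$ and $h^1(y)-h^1(x)$ lie between $0$ and $\deg(x-y)+O(1)$;
\item[\rm(c)] $h^0(y)-h^0(y\wedge z)\leq h^0(x)-h^0(z)+O(1)$;
\item[\rm(d)] $h^0(y)-h^0(y-b)\leq h^0(x)-h^0(x-b)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The polar body of $B(x)$ lies between $n^{-1}B(-x)$ and $B(-x)$, so (a) follows from Lemma \ref{lem:classical}. Since $h^0$ is nondecreasing and $h^1$ is nonincreasing, (a) implies (b). The addition map
$$(\Lambda\cap B(y))\times(\Lambda\cap B(z))\longrightarrow\Lambda\cap2B(x)$$
has fibres of cardinality at most $\#(\Lambda\cap2B(y\wedge z))$, which together with (b) gives (c). Finally, if $\mu_i(x)$ are the minima of $\Lambda$ with respect to $B(x)$, then
\begin{equation}\label{eq:phi}
h^0(x)-h^0(x-b)=\sum_{i=1}^n\min\big(b,\log^+\mu_i(x)^{-1}\big)+O(1),
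\end{equation}
and (d) follows because $\mu_i(y)\geq\mu_i(x)$.
\end{proof}

\begin{defn}
We call $x$ \emph{ample} if the interior of $B(-x)$ contains no nonzero point of $\Lambda^*$. We call $x$ \emph{reduced} if $x+n\log(2n)$ is ample and $B(-x)$ contains $r+s$ linearly independent points of $\Lambda^*$.
\end{defn}

The ample vectors form a closed set, and every vector above an ample one is ample. Reduced vectors are an elementary substitute, up to constants, for the positions with $\mu_{s+1}=\cdots=\mu_n$ found in \cite[Theorem 4.3]{BBJ}.

\begin{lem}\label{lem:reduced}
If $x$ is ample or reduced, then $h^1(x)=O(1)$ and $\deg x\geq-O(1)$. If $x$ is reduced, then for all $y\leq x$ and $u\geq0$ we have
$$h^0(y-u)\geq h^0(y)-su-O(1).$$
\end{lem}

\begin{proof}
In both cases $h^1(x+c)=0$ for a constant $c$, so $h^1(x)=O(1)$. Lemma \ref{lem:classical} gives $\mu_n(x)\ll1$. Hence the $\Lambda$-translates of a bounded dilate of $B(x)$ cover $V$, and $1=M(\Lambda)\ll e^{\deg x}$.

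If $x$ is reduced and $y\leq x$, every point of $\Lambda\cap\frac1{2n}B(y)$ is orthogonal to $\Lambda^*\cap B(-x)$, because the scalar products are integers of absolute value less than $1$. Thus $\mu_{s+1}(y)\geq\frac1{2n}$, and we conclude by \eqref{eq:phi}.
\end{proof}

\begin{lem}\label{lem:down}
For every ample $x$ there is a reduced $y\leq x$.
\end{lem}

\begin{proof}
Put $c=\log(2n)$. We start with $y=x$ and lower the coordinates one after the other. Before the $p$-th coordinate is treated, $y+(p-1)c$ is ample, and hence so is $y+pc-c\be_p$. Lower $y_p$ as far as possible while keeping this last vector ample. There is a lowest such value, since the ample vectors form a closed set on which the degree is bounded below. Now $y+pc$ is ample, and as $\Lambda^*$ is discrete, there is $\xi^{(p)}\in\Lambda^*$ with
$$|\xi^{(p)}_p|\,e^{y_p}=(2n)^{1-p}\qquad\text{and}\qquad|\xi^{(p)}_q|\,e^{y_q}\leq(2n)^{-p}\quad(q\neq p).$$
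These relations persist when the later coordinates are lowered. At the end, all $\xi^{(p)}$ lie in $B(-y)$. They are linearly independent, because the matrix $(\xi^{(p)}_qe^{y_q})$ is strictly diagonally dominant.
\end{proof}

\begin{lem}\label{lem:up}
For every $x$ there is an ample $y\geq x$ with
$$\sum_p(y_p-x_p)\leq h^1(x)+O(1).$$
\end{lem}

\begin{proof}
After a diagonal change of coordinates we may take $x=0$. Let $\nu_1\leq\cdots\leq\nu_n$ be the minima of $\Lambda^*$ for the norm $\|\xi\|=\max_p|\xi_p|$. Choose independent vectors realising them, and let $W_i$ be the span of the first $i$. We claim that the $n$ real coordinate functions on $V$ can be numbered $\varphi_1,\ldots,\varphi_n$ in such a way that
$$\|\xi\|\leq c\cdot\max_{l\leq i}|\varphi_l(\xi)|\qquad\text{for all }\xi\in W_i,$$
with $c$ depending only on $n$. Given $\varphi_1,\ldots,\varphi_{i-1}$, pick $\eta\in W_i$ of norm $1$ on which they vanish, and choose $\varphi_i$ with $|\varphi_i(\eta)|\geq\frac12$. Every $\xi\in W_i$ can be written as $\xi'+u\eta$ with $\xi'\in W_{i-1}$. Then $\|\xi'\|\ll\max_{l<i}|\varphi_l(\xi)|$ by induction, and $|u|\leq2(|\varphi_i(\xi)|+\|\xi'\|)$. This proves the claim.

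A point $\xi\in\Lambda^*$ in $W_i\setminus W_{i-1}$ has norm at least $\nu_i$, so $|\varphi_l(\xi)|\geq\nu_l/c$ for some $l\leq i$. Therefore we obtain an ample vector by taking for $y_p$ the largest of the numbers $\log^+(c/\nu_l)$ such that $\varphi_l$ belongs to the place $p$. By Lemma \ref{lem:classical} we have $\sum_py_p\leq h^1(0)+O(1)$.
\end{proof}

\section{Chains of reduced boxes}\label{sec:chains}

We now move from one reduced box to another, much as one passes between neighbouring relative minima in Voronoi's algorithm. If a short lattice vector has a real coordinate which is not too small, we shrink the box at that place until one short vector is lost, and then restore it by Lemmas \ref{lem:up} and \ref{lem:down}. If there is no such vector, then the short vectors have unusually small norm, and we can compare with \eqref{eq:kappa}.

\begin{defn}
Let $a,H\geq0$. A reduced vector $x$ is \emph{$(a,H)$-flat} if every $\lambda\in\Lambda\cap B(x-a)$ satisfies $|\lambda_p|\leq e^{x_p-a-H}$ at all real places $p$.
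\end{defn}

Every reduced vector is $(a,0)$-flat.

\begin{lem}\label{lem:shrink}
Let $x$ be reduced and not $(a,H)$-flat. Then there is $z\leq x$, differing from $x$ at one real place at most, such that $h^1(z)\leq H+O(1)$ and
\begin{equation}\label{eq:saving}
h^0(x-b)-h^0(z-b)\leq h^0(x)-h^0(z)-b+O(1)\qquad\text{for }0\leq b\leq a.
\end{equation}
\end{lem}

\begin{proof}
We again choose coordinates in which $x=0$. There are a real place $p$ and $\lambda\in\Lambda\cap B(x-a)$ such that $u_0:=|\lambda_p|>e^{-a-H}$. Consider the finite set
$$S:=\{|\lambda'_p|\ :\ \lambda'\in\Lambda\cap B(x)\}.$$
It contains $u_0,2u_0,\ldots,\lfloor e^a\rfloor u_0$. Choose a sequence $u_0>u_1>\cdots>u_l=:u$ in $S$ with $u_{i+1}\geq u_i/2$ which cannot be prolonged. Then $S$ does not meet $[u/2,u)$. Put
$$z:=(\log u)\,\be_p,\qquad z':=z+b\,\be_p,\qquad z'':=(a+\log u_0)\,\be_p.$$
We have $z\leq z'\leq z''\leq x$ and $\deg(x-z'')\leq H$.

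Let $\xi\in\Lambda^*\cap\frac1{4n}B(-z)$. For $\lambda'\in\Lambda\cap B(x)$, the number $\xi_p\lambda'_p$ is within $\frac14$ of the integer $\langle\xi,\lambda'\rangle$. So $|\xi_p|\cdot S$ does not meet $(\frac14,\frac12]$. In the sequence
$$u_l,\ \ldots,\ u_1,\ u_0,\ 2u_0,\ \ldots,\ \lfloor e^a\rfloor u_0$$
each term is at most twice the preceding one, and $|\xi_p|u_l\leq\frac14$. It follows that $|\xi_p|\lfloor e^a\rfloor u_0\leq\frac14$, and hence $\xi\in B(-z'')$. By Lemmas \ref{lem:h}(b) and \ref{lem:reduced},
$$h^1(z)\leq h^1(z'')+O(1)\leq H+O(1).$$
Since $h^1(z')$ lies between $h^1(z'')$ and $h^1(z)$, Lemma \ref{lem:h}(a) also gives
\begin{equation}\label{eq:s1}
h^0(z')=h^0(z)+b+O(1).
\end{equation}

Next, let $\lambda'\in\Lambda\cap\frac12B(z'-b)$, so that $|\lambda'_p|\leq u/2$. The numbers $i|\lambda'_p|$ with $0\leq i\leq\lfloor e^b\rfloor$ lie in $S$, and they cannot jump over the gap $[u/2,u)$. Thus $\lfloor e^b\rfloor|\lambda'_p|<u/2$ and $\lambda'\in B(z-b)$. This shows
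\begin{equation}\label{eq:s2}
h^0(z'-b)\leq h^0(z-b)+O(1).
\end{equation}
Inserting \eqref{eq:s1} and \eqref{eq:s2} into Lemma \ref{lem:h}(d) with $y=z'$, we get \eqref{eq:saving}.
\end{proof}

\begin{para}\label{par:step}
Let $x$ be reduced and not $(a,H)$-flat. Take $z\leq x$ as in Lemma \ref{lem:shrink}, then an ample $z^+\geq z$ as in Lemma \ref{lem:up}, and then a reduced $x'\leq z^+$ as in Lemma \ref{lem:down}. We call $x\to x'$ a \emph{step of depth $a$ and height $H$}. We also allow the \emph{trivial step} $x\to x$, of depth and height $0$.

To keep track of the lattice points which survive several steps, we carry along a smaller box. A \emph{companion} of $x$ is a vector $y\leq x$ which agrees with $x$ at the real places. For $b\geq0$ we set
$$\Phi_b(x,y):=h^0(y-b)-\deg x,\qquad\Psi_b(x,y):=h^0(y-b)-\tfrac12(\deg x+\deg y).$$
\end{para}

\begin{lem}\label{lem:step}
Let $x\to x'$ be a step of depth $a$ and height $H$, let $0\leq b\leq a$, and let $y$ be a companion of $x$. Then $x'$ has a companion $y'$ with
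\begin{align*}
\Phi_b(x',y')&\geq\Phi_b(x,y)+b-H-O(1),\\
\Psi_b(x',y')&\geq\Psi_b(x,y)+b-O(1).
\end{align*}
\end{lem}

\begin{proof}
For the trivial step take $y'=y$. Otherwise put $\eta:=h^1(z)\leq H+O(1)$. We follow the three stages of the step.

From $x$ to $z$, we replace $y$ by $y\wedge z$. Both degrees drop by $\Delta:=\deg(x-z)$. By Lemma \ref{lem:h}(c), by \eqref{eq:saving} and by Lemma \ref{lem:h}(a), the term $h^0(y-b)$ drops by at most
$$h^0(x-b)-h^0(z-b)+O(1)\leq\Delta-\eta-b+O(1).$$
So $\Phi_b$ and $\Psi_b$ both grow by at least $\eta+b-O(1)$.

From $z$ to $z^+$, we raise the real coordinates of the companion to those of $z^+$ and keep its complex coordinates. The term $h^0(y-b)$ does not drop. With $\sigma:=\sum_p(z^+_p-z_p)\leq\eta+O(1)$, the first degree grows by at most $2\sigma$, and the mean of the two degrees grows by exactly $\sigma$. So $\Phi_b$ drops by at most $2\eta+O(1)$, and $\Psi_b$ by at most $\eta+O(1)$.

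From $z^+$ to $x'$, we replace the companion by its minimum with $x'$. Its degree drops by some $\Delta'\leq\deg(z^+-x')$, and the term $h^0(y-b)$ drops by at most $\Delta'+O(1)$. So neither $\Phi_b$ nor $\Psi_b$ drops by more than $O(1)$.

Adding up the three contributions proves the lemma.
\end{proof}

\begin{lem}\label{lem:key}
There is a constant $C_0>0$, depending only on $n$, with the following property. Let $k$ be an integer with $0\leq k\leq s$, and let $a,H\geq0$ satisfy
\begin{equation}\label{eq:region}
(s-k)a+kH\leq\delta-C_0,\qquad(r+2k)a+rH\geq\kappa-2\delta+C_0.
\end{equation}
If the reduced vector $x$ is reached by $k$ consecutive steps, each of depth at least $a-s$ and height at most $H+s$, then $x$ is not $(a,H)$-flat.
\end{lem}

\begin{proof}
Put $b:=\max(0,a-s)$, so that $b=a+O(1)$. Let $x_0$ be the starting point of the $k$ steps, and take $x_0$ as its own companion. Lemmas \ref{lem:reduced} and \ref{lem:h}(a) give
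$$\Phi_b(x_0,x_0)=\Psi_b(x_0,x_0)\geq\delta-sb-O(1).$$
We apply Lemma \ref{lem:step} $k$ times and use $\deg x\geq-O(1)$. This yields a companion $y$ of $x$ such that $h:=h^0(y-a)$ satisfies
\begin{align}
h&\geq\delta-(s-k)a-kH-O(1)\ \geq\ C_0-O(1),\label{eq:k1}\\
2h-\deg y&\geq2\delta-2(s-k)a-O(1).\label{eq:k2}
\end{align}

Suppose that $x$ is $(a,H)$-flat, and put $y^*:=y-a-H(\be_1+\cdots+\be_r)$. As $y$ is a companion of $x$, the boxes $B(y-a)$ and $B(y^*)$ contain the same points of $\Lambda$, so $h^0(y^*)=h$. By Lemma \ref{lem:reduced} there is a constant $c$ such that $h^0(y^*-u)>0$ whenever $0\leq su\leq h-c$. If $C_0$ is large, \eqref{eq:k1} allows us to take $u=(h-c)/s$. From \eqref{eq:kappa}, $n\geq2s$ and \eqref{eq:k2} we obtain
\begin{align*}
\kappa&\geq-\deg y+na+rH+nu\\
&\geq2h-\deg y+na+rH-O(1)\\
&\geq2\delta+(r+2k)a+rH-O(1).
\end{align*}
The implied constants do not depend on $C_0$. For large $C_0$ this contradicts \eqref{eq:region}.
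\end{proof}

\section{Lattices with a large inhomogeneous minimum}\label{sec:examples}

In this section $r\geq1$. We start from a family of fields with explicit units, modelled on the totally real examples of Cassels \cite{Cas52}, see also \cite{Sha}. We then pass to a sublattice which avoids all elements of small norm. This raises the homogeneous minimum and cannot lower the inhomogeneous one. Sublattices of lattices with explicit units are used for a different purpose in \cite{SY}.

\begin{para}\label{par:field}
Let $t\equiv2\pmod4$ be a large positive integer, and set
$$Q(X):=\prod_{p=1}^{r+s}(X-2p)^{n_p},\qquad F(X):=t\,Q(X)+1.$$
The reciprocal polynomial of $F$ is Eisenstein at $2$, so $F$ is irreducible. For $p\leq r$ it has one real root $\theta_p$ near $2p$. For $p>r$ we have $Q''(2p)>0$, so $F$ has two conjugate roots $\theta_p,\overline\theta_p$ near $2p$, with $|{\rm Im}\,\theta_p|\asymp t^{-1/2}$. In both cases
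\begin{equation}\label{eq:roots}
|\theta_p-2p|\asymp t^{-1/n_p},\qquad|F'(\theta_p)|\asymp t^{1/n_p},\qquad|\theta_p-2q|\asymp1\quad(q\neq p).
\end{equation}
Let $K=\Q(\theta)$ with $F(\theta)=0$, embedded in $V$ by $\theta\mapsto(\theta_p)_p$, and let
$$L:=\Z+\Z\theta+\cdots+\Z\theta^{n-1}.$$
Vandermonde's formula gives $\det(L)\asymp t^{-s/2}$. For a nonzero $z=g(\theta)\in L$, where $g\in\Z[X]$ has degree less than $n$, the number
$$R(z):=t^{n-1}N(z)$$
is up to sign the resultant of $F$ and $g$, the latter taken of formal degree $n-1$. So $R(z)$ is a positive integer, divisible by every prime modulo which $F$ and $g$ have a common root.
\end{para}

\begin{para}\label{par:units}
Put $\pi_p:=\theta-2p$. Then $\pi_p^{-1}=-tQ(\theta)/(\theta-2p)$ lies in $L$, and division with remainder by $X-2p$ shows that $\pi_p^{-1}L\subseteq L$. Let $U$ be the group generated by the elements
$$\pi_q/\pi_p=1+2(p-q)\,\pi_p^{-1}.$$
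It preserves $L$, hence also $N$, and it preserves the coset $\frac12+L$. Since $\pi_1^l\in L$ for all integers $l\leq n-1$, we have
\begin{equation}\label{eq:monomials}
\prod_p\pi_p^{k_p}\in L\qquad\text{for all integers $k_p$ with }\sum_pk_p\leq n-1.
\end{equation}

Consider the map $z\mapsto(n_q\log_t|z_q|)_{q\geq2}$ from $K^*$ to $\R^{r+s-1}$. By \eqref{eq:roots} it sends the units $\pi_1/\pi_q$ to the standard basis, up to errors $O(1/\log t)$. The lattice spanned by their images thus has a fundamental domain within distance $O(1/\log t)$ of the unit cube. Consequently, for any $\eta>0$, every $U$-orbit in $K^*$ contains an element $z$ with
\begin{equation}\label{eq:domain}
\eta\ll|z_q|^{n_q}\ll\eta\,t\qquad\text{for all }q\geq2.
\end{equation}
\end{para}

\begin{lem}\label{lem:ML}
We have $M(L)\gg1$.
\end{lem}

\begin{proof}
We show that $N(z)\gg1$ for $z\in\frac12+L$. We may assume \eqref{eq:domain}, with $\eta\leq1$ to be chosen. Write $z=g(\theta)$ with $g\in\frac12+\Z[X]$ of degree less than $n$. As $F(2)=1$, Lagrange interpolation at the roots $\vartheta$ of $F$ and \eqref{eq:roots} give
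$$\frac12\leq|g(2)|=\Big|\sum_\vartheta\frac{g(\vartheta)}{(2-\vartheta)F'(\vartheta)}\Big|\ll|z_1|+\sum_{q\geq2}t^{-1/n_q}|z_q|\ll|z_1|+\sqrt\eta.$$
If $\eta$ is a small enough constant, then $|z_1|\gg1$. The other coordinates are bounded below by \eqref{eq:domain}.
\end{proof}

\begin{para}\label{par:j}
For the rest of the section, let $j$ be an integer with
\begin{equation}\label{eq:j}
r<j<n,\qquad j\not\equiv n\pmod2,\qquad2j\geq s,
\end{equation}
and put $\gamma:=\big((n-j)^2-1\big)/(4n)$.
\end{para}

\begin{lem}\label{lem:count}
The nonzero elements $z\in L$ with $N(z)\leq t^{-j}$ form $O(t^\gamma\log^nt)$ orbits under $U$.
\end{lem}

\begin{proof}
Choose representatives satisfying \eqref{eq:domain} with $\eta=1$, and sort them according to the dyadic intervals containing $|z_2|,\ldots,|z_{r+s}|$. They are then covered by $O(\log^nt)$ sets $2^nB$, where
$$B=\{v\in V\ :\ |v_p|\leq t^{x_p}\text{ for all }p\},\qquad x_p=O(1),\qquad\deg x=-j.$$
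It suffices to show that $\#(L\cap B)\ll t^\gamma$ for such a box.

We first determine the successive minima $\mu_i$ of $L$ with respect to $B$. Consider the step function
$$J(\beta):=n+\sum_p\lfloor n_p(x_p+\beta)\rfloor,$$
and let $\beta_i$ be the least $\beta$ with $J(\beta)\geq i$, for $1\leq i\leq n$. Put $k_p=-\lfloor n_p(x_p+\beta_i)\rfloor$. These integers are bounded and their sum is at most $n-i$. By \eqref{eq:monomials}, the elements $\pi_1^l\prod_p\pi_p^{k_p}$ with $0\leq l<i$ lie in $L$. They are linearly independent, and by \eqref{eq:roots} they lie in $O(t^{\beta_i})B$. Hence $\mu_i\ll t^{\beta_i}$.

Since $J(\beta+1)=J(\beta)+n$, we have $J(\beta)=\sum_{i=1}^n(\lfloor\beta-\beta_i\rfloor+1)$. Computing the mean of $J(\beta)-n\beta$ over $[0,1]$ from the two expressions for $J$, we find $n-j-\frac{r+s}2=\frac n2-\sum_i\beta_i$, that is,
\begin{equation}\label{eq:sum}
\beta_1+\cdots+\beta_n=j-\tfrac s2.
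\end{equation}
On the other hand $\mu_1\cdots\mu_n\asymp\det(L)/{\rm vol}(B)\asymp t^{j-s/2}$. Therefore $\mu_i\asymp t^{\beta_i}$ for all $i$, and
$$\#(L\cap B)\asymp t^h,\qquad h:=\sum_i\max(0,-\beta_i).$$

It remains to prove $h\leq\gamma$. The $\beta_i$ are $n$ consecutive jumps of $J$, counted with multiplicity, and the jumps coming from the place $p$ form a progression of difference $1/n_p$. Writing $\beta_1=-b$, the $\beta_i$ are therefore the numbers
$$-b+\sigma_p\quad(p\leq r),\qquad-b+\tfrac12\sigma_p\ \text{ and }\ -b+\tfrac12\sigma_p+\tfrac12\quad(p>r)$$
for some $\sigma\in[0,1]^{r+s}$. By \eqref{eq:sum} we have $nb=\sum_p\sigma_p+s-j$. These formulas define $h$ as a convex function of $\sigma$ on the whole cube, so it is enough to bound it at the vertices.

At a vertex with $i$ coordinates equal to $0$, the number $l:=nb=n-j-i$ is an integer less than $n$. If $l\leq0$, then $h=0$. Otherwise $h=ib+s\max(0,b-\frac12)$, so that $4nh$ is the larger of the two numbers
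$$(n-j)^2-(n-j-2l)^2\qquad\text{and}\qquad(n-j)^2-s(2j-s)-(n+s-j-2l)^2.$$
The first is at most $(n-j)^2-1$, because $n-j$ is odd. So is the second, because either $2j>s$, or $2j=s$ and $n+s-j$ is odd.
\end{proof}

\begin{thm}\label{thm:examples}
Let $0<\varepsilon<\frac14$. There are arbitrarily large $t$ for which $L$ contains a sublattice $\Lambda$ with
$$M(\Lambda)\gg1,\qquad m(\Lambda)\geq t^{-j},\qquad\det(\Lambda)\ll t^{\gamma+\varepsilon-s/2}.$$
\end{thm}

\begin{proof}
Let $T$ be large and $Y:=T^{(\gamma+\varepsilon)/n}$, so that $Y\leq\sqrt T$. Modulo a prime $\ell\in(Y,2Y]$, the polynomial $Q$ takes at least $(\ell-n)/n$ different nonzero values. So $F=tQ+1$ has a root modulo $\ell$ for a proportion $\gg1$ of the integers $t\equiv2\pmod4$ in $[T,2T]$. By averaging and Chebyshev's estimate, we can fix such a $t$ for which the set $\mathcal P$ of primes in $(Y,2Y]$ modulo which $F$ has a root has $\gg Y/\log Y$ elements.

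Call an integer \emph{bad} if it equals $R(z)$ for a nonzero $z\in L$ with $N(z)\leq t^{-j}$. By Lemma \ref{lem:count} there are $O(T^\gamma\log^nT)$ bad integers. Each of them is at most $t^n$, so it has $O_\varepsilon(1)$ prime factors in $\mathcal P$. There are $\gg T^{\gamma+\varepsilon}/\log^nT$ products of $n$ distinct primes from $\mathcal P$. For large $T$, one of these products, say $\ell_1\cdots\ell_n$, therefore divides no bad integer.

Choose a root $\rho_i$ of $F$ modulo each $\ell_i$. Let $\Lambda$ consist of the elements $g(\theta)$, with $g\in\Z[X]$ of degree less than $n$, such that $g(\rho_i)\equiv0\pmod{\ell_i}$ for all $i$. Its index in $L$ is $\ell_1\cdots\ell_n\ll t^{\gamma+\varepsilon}$. For nonzero $z\in\Lambda$ the integer $R(z)$ is divisible by $\ell_1\cdots\ell_n$, so it is not bad, and $N(z)>t^{-j}$. Finally $M(\Lambda)\geq M(L)\gg1$ by Lemma \ref{lem:ML}.
\end{proof}

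\section{Proof of the Main Theorem}

Let $f$ and $w$ be as in \ref{par:w}. We first deduce the upper bound from Lemma \ref{lem:key}, by building a chain of steps whose parameters change slowly.

\begin{thm}\label{thm:upper}
Every lattice $\Lambda$ of signature $(r,s)$ with $m(\Lambda)>0$ satisfies
$$m(\Lambda)^{f(w)-1}\cdot M(\Lambda)\ll\det(\Lambda)^{f(w)}.$$
\end{thm}

\begin{proof}
Write $w=r+2k+1$, where $0\leq k\leq s-1$, and put $E:=w^2+rn-1$ and $D:=nw-\frac12E$. Direct computation gives
\begin{equation}\label{eq:DE}
\begin{aligned}
D&=(s-k)(w+1)+kn=(s-k-1)(w-1)+(k+1)n,\\
E&=(r+2k)(w+1)+rn=(r+2k+2)(w-1)+rn.
\end{aligned}
\end{equation}
In particular $D>0$. Normalise $\Lambda$ as in \ref{par:setup}. Since $1-1/f(w)=D/(2nw)$, we have to show
\begin{equation}\label{eq:goal}
\delta\leq\frac D{2nw}\,\kappa+O(1).
\end{equation}
As $\kappa\geq-n\log2$, we may assume $\delta>C_0$, and define $\tau>0$ by $\tau D=\delta-C_0$. If $\tau E<\kappa-2\delta+C_0$, then $2nw\tau=\tau(E+2D)<\kappa$, and \eqref{eq:goal} follows. We therefore suppose that
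\begin{equation}\label{eq:absurd}
\tau E\geq\kappa-2\delta+C_0
\end{equation}
and derive a contradiction.

If $r=0$, then $k=0$ and $E=0$, so $(a,H)=(0,0)$ satisfies \eqref{eq:region}. Lemma \ref{lem:key} then says that no reduced vector is $(0,0)$-flat. This is absurd, because reduced vectors exist by Lemmas \ref{lem:up} and \ref{lem:down}.

Let $r\geq1$, and consider in the $(a,H)$-plane the points
$$P_0=\tau\Big(0,\frac Er\Big),\quad P_1=\tau(w+1,n),\quad P_2=\tau(w-1,n),\quad P_3=\tau\Big(\frac E{w+1},0\Big).$$
The choice of $w$ ensures that
\begin{align*}
D-k\,\frac Er&=\frac{w+1}{2r}\big(rn-(w-1)^2\big)\geq0,\\
D-(s-k-1)\frac E{w+1}&=\frac n{2(w+1)}\big((w+1)^2-rn\big)\geq0.
\end{align*}
Together with \eqref{eq:DE} and \eqref{eq:absurd}, this shows that $P_0$ and $P_1$ satisfy \eqref{eq:region}, and that $P_2$ and $P_3$ satisfy \eqref{eq:region} with $k+1$ in place of $k$. By linearity, the same holds along the segments $P_0P_1$ and $P_2P_3$ respectively.

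Choose a finite sequence $(a_i,H_i)$, $0\leq i\leq I$, which runs along the first segment from $P_0$ to $P_1$, and then along the second from $P_2$ to $P_3$, in such a way that
$$a_{i+1}\leq a_i+1\qquad\text{and}\qquad H_{i+1}\geq H_i-1.$$
The passage from $P_1$ to $P_2$ meets these conditions, since it lowers $a$ and keeps $H$. Note that $a_0=0$ and $H_I=0$.

We construct reduced vectors $x_0,\ldots,x_I$ inductively, with $x_i\to x_{i+1}$ a step of depth $a_i$ and height $H_i$. Let $x_0$ be any reduced vector, regarded as the end of $s$ trivial steps. Once $x_i$ has been constructed, the last $s$ steps leading to it have depth at least $a_i-s$ and height at most $H_i+s$. By Lemma \ref{lem:key}, applied with $k$ or $k+1$, the vector $x_i$ is not $(a_i,H_i)$-flat. For $i<I$ this provides the next step. For $i=I$ it says that $x_I$ is not $(a_I,0)$-flat, which is the desired contradiction.
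\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $r\geq0$ and $s\geq1$. Then $f(w)\in A_{r,s}$. If $r\geq1$, then $\alpha_{r,s}\geq f(j)$ for every integer $j$ satisfying \eqref{eq:j}. If $s\leq2w$ or $r=0$, then
$$A_{r,s}=[\alpha_{r,s},\infty)\qquad\text{with}\qquad\alpha_{r,s}=\frac{4nw}{w^2+2nw+rn-1}.$$
\end{thm}

\begin{proof}
The first statement is Theorem \ref{thm:upper}. Let $r\geq1$, and let $\alpha\geq1$ belong to $A_{r,s}$. Applying \eqref{eq:homog} to the lattices of Theorem \ref{thm:examples}, and letting $t\to\infty$ and then $\varepsilon\to0$, we get $-j(\alpha-1)\leq\alpha(\gamma-\frac s2)$. Since
$$j+\gamma-\frac s2=\frac{j^2+2nj+rn-1}{4n},$$
this means $\alpha\geq f(j)$. From $0<n-j<2s$ we get $\gamma<s/2$, hence $f(j)>1$. So $1\notin A_{r,s}$, and by \ref{par:A} the set $A_{r,s}$ contains no smaller number either. This proves the second statement, and the choice $j=w$ gives the third when $r\geq1$.

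For $r=0$ the lower bound $\alpha_{0,s}\geq2$ is classical. To see it, let $\OO\subseteq\R^s$ be the ring of integers of a totally real field of degree $s$, and take $\Lambda=\OO+iy\OO\subseteq\C^s$ with $y\geq1$. Then $m(\Lambda)=1$, the determinant is proportional to $y^s$, and the point $\frac{iy}2(1,\ldots,1)$ shows that $M(\Lambda)\geq(y/2)^{2s}$.
\end{proof}

\begin{para}
To obtain the theorem of the introduction, we check that $s\leq8r$ implies $s\leq2w$. Suppose that $2w<s\leq8r$ and put $v=w+1$. Then $v\leq4r$ and $v^2>rn\geq r^2+2r(2v-1)$, so that
$$0\geq v(v-4r)>r(r-2).$$
This forces $r=1$. But then $v$ is odd, so $v\in\{1,3\}$ and $v(v-4)=-3<-1$, a contradiction. In particular, all signatures with $s\geq1$ and $n\leq18$ are covered.
\end{para}

\begin{para}
A fractional ideal $\mathfrak a$ of a number field $K$ is a lattice with $m(\mathfrak a)\geq N(\mathfrak a)$ and determinant $2^{-s}N(\mathfrak a)\sqrt{d_K}$. Theorem \ref{thm:upper} thus gives
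$$M(\mathfrak a)\ll N(\mathfrak a)\cdot d_K^{f(w)/2}$$
uniformly over all ideal classes. The lattices of Theorem \ref{thm:examples} are full modules in number fields, so they have compact orbits under the diagonal group considered in \cite{BBJ}. Our lower bounds therefore persist if one admits only such lattices. We do not claim that the exponent is optimal for the lattices $\OO_K$ themselves.
\end{para}

\begin{rem}\label{rem:gap}
For $r\geq1$ and $s>2w$ we have not determined $\alpha_{r,s}$. Theorem \ref{thm:main} places it between $f(j)$ and $f(w)$, where $j$ is the least integer satisfying \eqref{eq:j}. The first such signature is $(1,9)$, for which
$$1.617\ldots=\tfrac{76}{47}\leq\alpha_{1,9}\leq\tfrac{152}{93}=1.634\ldots$$
For fixed $r$ and $s\to\infty$, the two bounds tend to $\frac{16}9$ and $2$.
\end{rem}

\begin{rem}
For $s=1$ we have $\alpha_{r,1}=(2n-2)/(2n-3)$. The table lists the other signatures with $r,s\geq1$ and $n\leq8$, together with the earlier upper bounds.

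\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$&$(r,s)$&Davenport&Davenport--Swinnerton-Dyer&$\alpha_{r,s}$\\
\hline
$5$&$(1,2)$&$5/3$&$3/2$&$10/7$\\
$6$&$(2,2)$&$3/2$&$4/3$&$9/7$\\
$7$&$(3,2)$&$7/5$&$5/4$&$28/23$\\
$7$&$(1,3)$&$7/4$&$8/5$&$28/19$\\
$8$&$(4,2)$&$4/3$&$6/5$&$20/17$\\
$8$&$(2,3)$&$8/5$&$10/7$&$4/3$\\
\hline
\end{tabular}
\end{center}
\end{rem}

\end{document}
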